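\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pj}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\on}{\operatorname}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem*{qA}{Question A}
\newtheorem*{qB}{Question B}

\begin{document}

\title{Jacobian algebras do not determine cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

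\begin{abstract}
We study how much of the cluster category of a quiver with potential can be recovered from its Jacobian algebra.
Starting from a skew group algebra of a local Jacobian algebra, we construct families of potentials, depending on arbitrarily many parameters, which all have the same finite dimensional Jacobian algebra. Over an uncountable field, their cluster categories fall into uncountably many triangle equivalence classes.
Hence a 2-Calabi-Yau tilted algebra does not determine the category it comes from.
The same families show that the Jacobian algebra of a mutation is not determined by the original Jacobian algebra, which answers a question of Derksen, Weyman and Zelevinsky.
In the other direction, we prove that the Ginzburg dg algebra is determined by its truncation to degrees $0$ and $-1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This article is about the information that is lost in passing from a cluster category to a Jacobian algebra.
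Quivers with potential (QPs) and their mutations were defined in \cite{DWZ08}.
When the Jacobian algebra $\Pj(Q,W)$ is finite dimensional, Amiot \cite{Ami09} attaches to $(Q,W)$ a 2-Calabi-Yau triangulated category $\Cl(Q,W)$. It contains a cluster tilting object with endomorphism algebra $\Pj(Q,W)$.
In tilting theory, an algebraic triangulated category is recovered from the endomorphism algebra of a tilting object. The corresponding Morita problem for cluster tilting objects is the following.

\begin{qA}
Do two QPs with isomorphic finite dimensional Jacobian algebras have triangle equivalent cluster categories?
\end{qA}

A closely related problem was posed in \cite[\S12]{DWZ08}.

\begin{qB}
Is the isomorphism class of $\Pj(\mu_x(Q,W))$ determined by the isomorphism class of $\Pj(Q,W)$?
\end{qB}

Question A has a positive answer in two important cases.
For acyclic quivers, the recognition theorem of Keller and Reiten \cite{KR08} recovers the category among all algebraic 2-Calabi-Yau categories.
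For self-injective algebras, the category is recovered by the work of Jasso and Muro \cite{JM22}, and this is the step which completes the proof of the Donovan-Wemyss conjecture \cite{JKM24}.
For an arbitrary finite dimensional Jacobian algebra over $\C$, Hua and Zhou \cite{HZ23} recover the potential once its class modulo commutators is also given.
Question B is studied in \cite{BIRS11} through the mutation of cluster tilting objects (see Remark~\ref{rmk:birs}).
The more recent works \cite{KL23} and \cite{BHS26} concern the existence of a (generalised) Jacobian presentation, and not its uniqueness.

It is pointed out in \cite[\S12]{DWZ08}, following Crawley-Boevey, that $W$ need not be right equivalent to its scalar multiples. This observation is our starting point, but by itself it answers neither question. Indeed $W$ and $\lambda W$ have isomorphic Ginzburg dg algebras, and their mutations again differ by a scalar.
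We prove that both questions have a negative answer. Here $k$ is an algebraically closed field.

\begin{thm2}[Proposition~\ref{prop:block} and Theorem~\ref{thm:main}]
Let $r\geq 1$ and $m\geq 0$. There are a quiver $Q$ without loops, 2-cycles or multiple arrows, and finite potentials $W_\lambda$ on $Q$ for $\lambda\in(k^*)^r$, such that:
\begin{enumerate}
\item the algebra $\Pj(Q,W_\lambda)$ is finite dimensional and does not depend on $\lambda$;
\item the Jacobian algebra is still independent of $\lambda$ after any sequence of at most $m$ mutations;
\item after a suitable longer sequence of mutations, the Jacobian algebra determines $\lambda$ up to finitely many possibilities;
\item the triangulated category $\Cl(Q,W_\lambda)$ determines $\lambda$ up to countably many possibilities.
\end{enumerate}
\end{thm2}

So over an uncountable field one algebra can come from uncountably many cluster categories, and no bounded number of mutations is enough to tell them apart.
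The smallest member of our family is described in Example~\ref{ex:small}. It has 21 vertices and one parameter, and over $\C$ the values $\lambda=1$ and $\lambda=\pi$ give inequivalent categories.

The potential $W_\lambda$ is a linear combination of copies of a single potential $S$, supported on disjoint sets of arrows.
The Jacobian ideal cannot see the coefficients of this combination.
However, mutations create new cycles which share arrows with several copies at once, and from then on the ratios of the coefficients appear in the relations.
To turn this into a proof we need $S$ to satisfy three competing conditions. Its Jacobian algebra must be finite dimensional, it must not be homogeneous for any grading, and its cycles must have no chords, so that their coefficients can be read from the algebra.
The first two conditions are easy to meet on a quiver with one vertex, where the third is impossible.
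To get all three we use the idea of Giovannini and Pasquali \cite{GP19}: a skew group algebra of a Jacobian algebra is Jacobian, for a potential which can be written down cycle by cycle. This unrolls the cycles while preserving the other two conditions.

Our second result shows that the Jacobian algebra fails to determine the category by only one cohomological degree.

\begin{thm2}[Theorem~\ref{thm:truncation}]
Let $\Gamma$ and $\Gamma'$ be the Ginzburg dg algebras of two QPs with finite dimensional Jacobian algebras and no isolated vertices. Every continuous quasi-isomorphism $\tau_{\geq-1}\Gamma\to\tau_{\geq-1}\Gamma'$ preserving the set of vertex idempotents lifts to an isomorphism $\Gamma\to\Gamma'$.
\end{thm2}

The article is organised as follows.
Section~\ref{sec:prelim} collects what we need about QPs, cluster categories and skew group algebras.
In Section~\ref{sec:setup} we list our assumptions on $S$, construct a potential which satisfies them, and state the main result.
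Its proof occupies Section~\ref{sec:proof}.
Section~\ref{sec:trunc} deals with truncations of Ginzburg dg algebras, and Section~\ref{sec:ex} contains some examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The field $k$ is algebraically closed. Algebras, categories and functors are $k$-linear.
Quivers are finite, and paths are composed from right to left.
We write $\widehat{kQ}$ for the complete path algebra of $Q$, $\m$ for the closed ideal generated by the arrows, and $e_x$ for the idempotent at a vertex $x$.
Cycles are considered up to cyclic permutation.

\begin{defin}
A quiver is \emph{simple} if it has no loops, no 2-cycles and no multiple arrows.
A cycle $c$ in a simple quiver is \emph{chordless} if it has no repeated vertex and every arrow between two vertices of $c$ belongs to $c$.
A set of cycles is \emph{linked} if any two of its elements can be joined by a chain of elements in which consecutive cycles share an arrow.
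\end{defin}

\subsection{Quivers with potential}
We follow \cite{DWZ08}.
A \emph{potential} on $Q$ is a possibly infinite linear combination $W=\sum_c a_W(c)c$ of cycles. Except in the definition of mutation, all these cycles have length at least $3$.
The cyclic derivative $\partial_\xi c$ with respect to an arrow $\xi$ is the sum of the paths $qp$ over all factorisations $c=p\xi q$.
The \emph{Jacobian ideal} $I(W)$ is the closure of the ideal generated by all $\partial_\xi W$, and the \emph{Jacobian algebra} is $\Pj(Q,W)=\widehat{kQ}/I(W)$.
A \emph{right equivalence} is an isomorphism of complete path algebras which fixes the vertices and sends one potential to the other. It induces an isomorphism of Jacobian algebras.

Suppose that $Q$ has no loops and that the vertex $x$ lies on no 2-cycle.
For each arrow $\xi$ ending in $x$ and each arrow $\eta$ starting in $x$, add an arrow $[\eta\xi]$ parallel to $\eta\xi$. Then replace every arrow $\xi$ incident with $x$ by an opposite arrow $\xi^*$.
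On the new quiver consider the potential
$$\tilde\mu_x(W)=[W]+\sum_{\xi,\eta}[\eta\xi]\xi^*\eta^*,$$
where $[W]$ is obtained from $W$ by writing $[\eta\xi]$ in place of each passage $\eta\xi$ through $x$.
Up to right equivalence, $\tilde\mu_x(W)$ is the sum of two potentials on complementary sets of arrows. One is a sum of 2-cycles using each of its arrows once, and the other has only cycles of length at least $3$.
The second one, with its quiver, is the \emph{mutation} $\mu_x(Q,W)$.
Its right equivalence class depends only on that of $(Q,W)$ \cite[Theorems 4.6 and 5.2]{DWZ08}.

\subsection{Cluster categories}
The complete \emph{Ginzburg dg algebra} $\Gamma=\Gamma(Q,W)$ is the complete graded path algebra on the following arrows: the arrows $\xi$ of $Q$ in degree $0$, opposite arrows $\bar\xi$ in degree $-1$, and a loop $t_x$ of degree $-2$ at each vertex $x$.
Its differential is the continuous derivation given by
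$$d\xi=0,\qquad d\bar\xi=\partial_\xi W,\qquad dt_x=e_x\sum_{\xi\in Q_1}(\xi\bar\xi-\bar\xi\xi)e_x.$$
We have $d\Gamma^{-1}=I(W)$, so $H^0\Gamma=\Pj(Q,W)$. Right equivalent QPs have isomorphic Ginzburg dg algebras \cite[\S2]{KY11}.
The \emph{cluster category} $\Cl(Q,W)$ is the Verdier quotient of the perfect derived category of $\Gamma$ by the dg modules with finite dimensional total cohomology.
An object $X$ is \emph{rigid} if $\on{Hom}(X,X[1])=0$.

\begin{thm}\label{thm:known}
Assume that $\Pj(Q,W)$ is finite dimensional.
\begin{enumerate}
\item \textup{(\cite{Ami09}, \cite[Appendix]{KY11})} The category $\Cl(Q,W)$ is Hom-finite and 2-Calabi-Yau. The image of $\Gamma$ is a cluster tilting, and in particular rigid, object with endomorphism algebra $\Pj(Q,W)$.
\item \textup{(\cite[Corollary 6.6]{DWZ08}, \cite[Theorem 3.2]{KY11})} If $\mu_x(Q,W)$ is defined, then its Jacobian algebra is finite dimensional and its cluster category is triangle equivalent to $\Cl(Q,W)$.
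\item \textup{(\cite[Theorem 2.3]{DK08})} A rigid object of $\Cl(Q,W)$ is determined up to isomorphism by its index, which is an element of $\Z^{Q_0}$. In particular there are only countably many isomorphism classes of rigid objects.
\end{enumerate}
\end{thm}

\subsection{Skew group algebras}
If a finite group $G$ acts on an algebra $\Lambda$, the \emph{skew group algebra} $\Lambda G$ is $\Lambda\otimes kG$ with product $(a\otimes g)(b\otimes h)=ag(b)\otimes gh$.

Let $G$ be abelian of order invertible in $k$, and write its character group $\hat G$ additively.
Suppose that every arrow $\xi$ of $Q$ has a weight $w(\xi)\in\hat G$, and that the weights add up to zero along every cycle of $W$.
Then $G$ acts on $\Pj(Q,W)$, fixing the vertices, by $g(\xi)=w(\xi)(g)^{-1}\xi$.

\begin{nota}\label{not:skew}
The quiver $Q_G$ has vertex set $Q_0\times\hat G$. For each arrow $\xi\colon x\to y$ and each $\nu\in\hat G$, it has an arrow $\xi^\nu\colon(x,\nu)\to(y,\nu+w(\xi))$.
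A path $p$ starting in $x$ has a unique lift $p^\nu$ starting in $(x,\nu)$. We choose a base point on each cycle of $W$ and set
$$W_G=\sum_c a_W(c)\sum_{\nu\in\hat G}c^\nu.$$
\end{nota}

The following is the case of the construction of \cite{GP19} in which all vertices are fixed; see \cite{GPP19} for non-cyclic abelian groups. We give the proof because we need it for complete path algebras.

\begin{prop}\label{prop:skew}
There is an isomorphism $\Pj(Q_G,W_G)\cong\Pj(Q,W)G$ which sends $p^\nu$ to $p\otimes f_\nu$, where $f_\nu=\frac{1}{|G|}\sum_{g}\nu(g)g$.
\end{prop}

\begin{proof}
The $f_\nu$ are orthogonal idempotents forming a basis of $kG$, and $(1\otimes f_{\nu+w(\xi)})(\xi\otimes 1)=\xi\otimes f_\nu$.
Hence $p^\nu\mapsto p\otimes f_\nu$ is an isomorphism from $\widehat{kQ_G}$ to $(\widehat{kQ})G$.
Each occurrence of $\xi$ in a cycle $c$ lifts to an occurrence of $\xi^\nu$ in exactly one of the lifts of $c$. So $\partial_{\xi^\nu}W_G$ is sent to $\partial_\xi W\otimes f_{\nu+w(\xi)}$.
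These elements generate $I(W)\otimes kG$ as a closed ideal.
\end{proof}

\section{Setup and result}\label{sec:setup}
We first isolate the properties of the QP which is going to be copied, and then describe how the copies are joined.

\subsection{Assumptions}\label{subsec:assumptions}
For a cycle $c$ in a quiver $B$, let $[c]\in\Z^{B_1}$ be the sum of its arrows.
A \emph{block} is a QP $(B,S)$ with a distinguished vertex $i$, subject to the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item The quiver $B$ is simple.\label{ass:simple}
\item The algebra $\Pj(B,S)$ is finite dimensional.\label{ass:finite}
\item The cycles appearing in $S$ are chordless, they form a linked set, and one of them goes through $i$.\label{ass:chordless}
\item There are integers $n(c)$, indexed by the cycles appearing in $S$, such that $\sum_c n(c)[c]=0$ and $\chi=\sum_c n(c)$ is not zero.\label{ass:chi}
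\end{enumerate}

\begin{nota}
We denote by $\alpha_h\colon i\to j_h$ the arrows of $B$ starting in $i$.
By \ref{ass:simple}, the vertices $j_h$ are different from each other and from $i$.
By \ref{ass:chordless}, the potential $S$ is finite and each of its cycles contains at most one of the $\alpha_h$, at most once.
\end{nota}

\subsection{A block from a skew group algebra}\label{subsec:block}
Let $B$ be the quiver with vertex set $(\Z/3\Z)^2$ and arrows $(p,q)\to(p+1,q)$ and $(p,q)\to(p,q+1)$.
It contains three \emph{rows} and three \emph{columns}, which are the 3-cycles on which $q$, respectively $p$, is constant.
It also contains three \emph{hexagons}: for $l\in\Z/3\Z$, the full subquiver on the vertices with $p-q\in\{l,l+1\}$ is a 6-cycle, in which the two kinds of arrows alternate.
Set
$$S=\sum(\text{rows})+\sum(\text{columns})-\sum(\text{hexagons}).$$

\begin{prop}\label{prop:block}
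For any choice of $i$, the QP $(B,S)$ is a block, with $\chi=3$.
\end{prop}

\begin{proof}
Assumption \ref{ass:simple} is clear. Rows, columns and hexagons are full subquivers, so they are chordless.
Every arrow lies in exactly one 3-cycle of $S$ and in exactly one hexagon, and each 3-cycle of $S$ shares an arrow with each hexagon.
This gives \ref{ass:chordless}. It also gives \ref{ass:chi}, with $n(c)=1$ for the six 3-cycles and $n(c)=-1$ for the three hexagons.

To prove \ref{ass:finite}, assume first that $\on{char}k\neq3$. Let $L$ be the quiver with one vertex and two loops $x,y$, and let
$$V=\tfrac13\left(x^3+y^3-(xy)^3\right).$$
Take $G=(\Z/3\Z)^2$, identify $\hat G$ with $(\Z/3\Z)^2$, and put $w(x)=(1,0)$ and $w(y)=(0,1)$.
Each cycle of $S$ occurs three times among the lifts in Notation~\ref{not:skew}, so $(L_G,V_G)=(B,S)$.
By Proposition~\ref{prop:skew}, it is enough to show that $\Pj(L,V)$ is finite dimensional.

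In $\Pj(L,V)$ we have $x^2=yxyxy$ and $y^2=xyxyx$. Therefore
$$x^2y=yxyx\cdot y^2=yxy\,(x^2y)\,xyx,\qquad yx^2=y^2\cdot xyxy=xyx\,(yx^2)\,yxy.$$
Iterating these equalities and using that the Jacobian ideal is closed, we get $x^2y=yx^2=0$. By symmetry $y^2x=xy^2=0$.
It follows that $x^4=x^2\cdot yxyxy=0$ and $xyxyxyx=x^4=0$, and the same holds with $x$ and $y$ exchanged.
Hence every word of length $7$ is zero.

If $\on{char}k=3$, the cyclic derivatives of $S$ are still the lifts to $B$ of the two relations above. The same computation, applied to the lifts starting in a given vertex, shows that all paths of length $7$ in $B$ are zero.
\end{proof}

\begin{rmk}
The algebra $\Pj(L,V)$ is one of Erdmann's local algebras of quaternion type \cite{Erd90}. The QP $(B,S)$ comes from a triangulation of a torus with three punctures as in \cite{LF09}, so \ref{ass:finite} is also a case of the results of \cite{Lad12}.
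\end{rmk}

\subsection{The quiver $Q$ and the potentials $W_\lambda$}\label{subsec:quiver}
Fix a block $(B,S,i)$ and integers $r\geq1$ and $m\geq0$.

\begin{nota}\label{not:Q}
Take disjoint copies $(B_s,S_s,i_s)$ of the block, for $s=0,\dots,r$.
The quiver $Q$ is obtained from their union by adding vertices $u_{s,0},\dots,u_{s,m}$ for every $s$, one further vertex $v$ common to all $s$, and arrows as follows:
$$
\begin{tikzcd}
j_{s,h}\arrow[dr,"\delta_{s,h}"]\\
i_s\arrow[u,"\alpha_{s,h}"] & u_{s,0}\arrow[l,"\beta_s"]\arrow[r] & u_{s,1}\arrow[r] & \cdots\arrow[r] & u_{s,m}\arrow[r] & v.
\end{tikzcd}
$$
There is one arrow $\delta_{s,h}$ for each $\alpha_{s,h}$. We call the path from $u_{s,0}$ to $v$ the $s$-th \emph{arm}. The quiver $Q$ is simple.
\end{nota}

\begin{nota}\label{not:W}
For $\lambda=(\lambda_1,\dots,\lambda_r)\in(k^*)^r$, put $\lambda_0=1$ and
$$W_\lambda=\sum_{s=0}^r\lambda_s\Big(S_s+\sum_h\delta_{s,h}\alpha_{s,h}\beta_s\Big).$$
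We denote by $(Q^\sharp,W^\sharp_\lambda)$ the result of mutating $(Q,W_\lambda)$ at $u_{s,0},u_{s,1},\dots,u_{s,m}$, in this order, for one $s$ after the other. Finally we put $(Q',W'_\lambda)=\mu_v(Q^\sharp,W^\sharp_\lambda)$.
\end{nota}

We will see in \S\ref{subsec:mutations} that these mutations are defined, and that the quivers do not depend on $\lambda$.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $(B,S,i)$ satisfy the assumptions \ref{ass:simple}--\ref{ass:chi}. Then the following hold.
\begin{enumerate}
\item The Jacobian ideal of $W_\lambda$ does not depend on $\lambda$, and $\Pj(Q,W_\lambda)$ is finite dimensional.
\item If a sequence of at most $m$ mutations can be applied to $(Q,W_\lambda)$ for one $\lambda$, then it can be applied for all $\lambda$. The isomorphism class of the resulting Jacobian algebra does not depend on $\lambda$.
\item The isomorphism class of $\Pj(Q^\sharp,W^\sharp_\lambda)$ does not depend on $\lambda$. On the other hand, for each $\lambda$ there are only finitely many $\lambda'$ with $\Pj(Q',W'_{\lambda'})\cong\Pj(Q',W'_\lambda)$.
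\item For each $\lambda$ there are only countably many $\lambda'$ such that $\Cl(Q,W_{\lambda'})$ is triangle equivalent to $\Cl(Q,W_\lambda)$.
\end{enumerate}
\end{thm}

Part (3) answers Question B over every algebraically closed field. Parts (1) and (4) answer Question A over every uncountable one.

The proof is completed in \S\ref{subsec:end}. In \S\ref{subsec:same} we deal with the statements of independence of $\lambda$, and in \S\ref{subsec:mutations} we compute $(Q',W'_\lambda)$.
The cycles of $W'_\lambda$ turn out to be chordless and linked. In \S\ref{subsec:chordless} we show that the Jacobian algebra remembers the coefficients of such cycles, up to rescaling the arrows and multiplying the potential by one scalar.

\section{Proof of main result}\label{sec:proof}

\subsection{The Jacobian algebra of $W_\lambda$}\label{subsec:same}

\begin{lemma}\label{lem:scalars}
Let $U_0,\dots,U_l$ be potentials on a quiver, no two of which have an arrow in common. Then the Jacobian ideal of $\sum_s\kappa_sU_s$ is the same for all nonzero scalars $\kappa_s$.
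\end{lemma}

\begin{proof}
If $\xi$ appears in $U_s$, the cyclic derivative of the sum with respect to $\xi$ is $\kappa_s\partial_\xi U_s$.
\end{proof}

\begin{lemma}\label{lem:finite}
The algebra $\Pj(Q,W_\lambda)$ is finite dimensional.
\end{lemma}

\begin{proof}
The derivative with respect to $\delta_{s,h}$ gives the relation $\alpha_{s,h}\beta_s=0$.
The $\alpha_{s,h}$ are the only arrows of $Q$ starting in $i_s$, so in a nonzero path $\beta_s$ can only be the last arrow.
Hence a nonzero path consists of a path in some $B_s$, followed by at most $m+2$ further arrows.

It remains to see that long paths in $B_s$ vanish. If $\xi$ is an arrow of $B_s$ different from all the $\alpha_{s,h}$, then $\partial_\xi S_s=0$ in $\Pj(Q,W_\lambda)$. Moreover $\partial_{\alpha_{s,h}}S_s=-\beta_s\delta_{s,h}$, and this element is annihilated on the left by every arrow.
So the kernel of $\widehat{kB_s}\to\Pj(Q,W_\lambda)$, which is a closed ideal, contains $\m I(S_s)$.
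By \ref{ass:finite}, it contains a power of $\m$.
\end{proof}

\begin{lemma}\label{lem:few}
Statement (2) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Fix a sequence of at most $m$ vertices. For each $s$, choose a vertex $z_s$ among $u_{s,0},\dots,u_{s,m}$ which does not occur in it.
Cutting $Q$ at the vertices $z_s$ divides it into $r+2$ parts: one containing $B_s$ for each $s$, and a tree containing $v$.
Each arrow lies in exactly one part, and so does each vertex other than the $z_s$.
The potential is a linear combination of potentials on the parts. These do not depend on $\lambda$, and the coefficients are $\lambda_0,\dots,\lambda_r$ and $1$.

We claim that this description is preserved by a mutation at a vertex $x$ different from the $z_s$.
Let $\kappa U$ be the summand of the potential on the part containing $x$, where $\kappa$ is its coefficient.
All arrows incident with $x$ lie in this part, so the part alone decides whether the mutation is defined, and only this part is modified.
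Multiplying by $\kappa$ the arrows $\xi^*$, for $\xi$ ending in $x$, gives a right equivalence from $\tilde\mu_x(\kappa U)$ to $\kappa\tilde\mu_x(U)$.
A right equivalence on this part which splits off the 2-cycles of $\tilde\mu_x(U)$ does the same for $\kappa\tilde\mu_x(U)$, and it extends by the identity to the other parts.
So the effect of the mutation is to replace $U$ by its mutation, keeping the coefficient $\kappa$.

We conclude by induction and Lemma~\ref{lem:scalars}.
\end{proof}

\subsection{Mutating along the arms}\label{subsec:mutations}

\begin{nota}
Given $(B,S,i)$, its \emph{stretch} $(B^+,S^+,i^+)$ is defined as follows. We add a vertex $i^+$ and an arrow $\omega\colon i\to i^+$, and we replace each $\alpha_h$ by an arrow $\alpha_h^+\colon i^+\to j_h$. The potential $S^+$ is obtained from $S$ by substituting $\alpha_h^+\omega$ for $\alpha_h$.
We write $(B^{+l},S^{+l})$ for the result of stretching $l$ times.
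\end{nota}

\begin{lemma}\label{lem:stretch}
Stretching preserves the assumptions \ref{ass:simple}, \ref{ass:chordless} and \ref{ass:chi}, with the same integers $n(c)$.
\end{lemma}

\begin{proof}
Assumption \ref{ass:simple} is clear. The only arrow starting in $i$, and the only one ending in $i^+$, is $\omega$. A stretched cycle contains either both of $i$ and $i^+$ or neither, so a chord of it would give a chord of the original cycle.
Cycles which shared an arrow still do so after stretching.
Finally, the substitution induces a linear map $\Z^{B_1}\to\Z^{B_1^+}$, which preserves the relation $\sum_cn(c)[c]=0$.
\end{proof}

All the mutations we need are instances of the next computation.

\begin{lemma}\label{lem:mutation}
Let $u$ be a vertex of a QP without loops. Suppose that the quiver contains pairwise disjoint subquivers $B_s$ not containing $u$, with data $(B_s,S_s,i_s)$ satisfying \ref{ass:simple} and \ref{ass:chordless}. Assume that:
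\begin{itemize}
\item the arrows incident with $u$ are $\beta_s\colon u\to i_s$, $\delta_{s,h}\colon j_{s,h}\to u$, and possibly one more arrow $\varepsilon$, which starts in $u$ and ends outside the $B_s$;
\item the potential is $\sum_s\big(S_s+\sum_h\delta_{s,h}\alpha_{s,h}\beta_s\big)+U$, where $U$ contains none of the $\alpha_{s,h}$ and no arrow incident with $u$.
\end{itemize}
Then the mutation at $u$ replaces each $B_s$ by $B_s^+$, with $i_s^+=u$, $\omega_s=\beta_s^*$ and $\alpha_{s,h}^+=\delta_{s,h}^*$. The remaining new arrows are $[\beta_t\delta_{s,h}]$ for $t\neq s$, together with $\varepsilon^*$ and $[\varepsilon\delta_{s,h}]$. The new potential is
$$\sum_sS_s^++\sum_{t\neq s}\sum_h[\beta_t\delta_{s,h}]\delta_{s,h}^*\beta_t^*+\sum_{s,h}[\varepsilon\delta_{s,h}]\delta_{s,h}^*\varepsilon^*+U.$$
If there is no arrow $\varepsilon$, the arrows and terms involving it are omitted.
\end{lemma}

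\begin{proof}
Write $S_s=S_s^\circ+\sum_hy_{s,h}\alpha_{s,h}$, where $S_s^\circ$ and the $y_{s,h}$ contain no arrow starting in $i_s$. Each $y_{s,h}$ is a combination of paths from $j_{s,h}$ to $i_s$ of length at least $2$.
Drop the indices $s,h$ for a moment. After applying $\tilde\mu_u$, the terms containing $\alpha$ or $[\beta\delta]=[\beta_s\delta_{s,h}]$ are
$$y\alpha+[\beta\delta]\alpha+[\beta\delta]\delta^*\beta^*=([\beta\delta]+y)(\alpha+\delta^*\beta^*)-y\delta^*\beta^*.$$
The substitutions $[\beta\delta]\mapsto[\beta\delta]-y$ and $\alpha\mapsto\alpha-\delta^*\beta^*$, made for all $s$ and $h$, define a right equivalence. It turns the expression above into $[\beta\delta]\alpha-y\delta^*\beta^*$ and leaves the other terms unchanged.
We can now delete the 2-cycles $[\beta\delta]\alpha$ and their arrows.
Changing the signs of the arrows $\beta_s^*$ and $[\beta_t\delta_{s,h}]$ gives the stated potential.
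\end{proof}

\begin{prop}\label{prop:mutated}
The mutations of Notation~\ref{not:W} are defined, and the isomorphism class of $\Pj(Q^\sharp,W_\lambda^\sharp)$ does not depend on $\lambda$.
The quiver $Q'$ is the union of the quivers $B_s^{+(m+2)}$, glued at their distinguished vertex $v$, together with arrows $\gamma_{t,s,h}\colon j_{s,h}\to u_{t,m}$ for $t\neq s$.
Up to right equivalence,
$$W'_\lambda=\sum_{s=0}^r\lambda_sS_s^{+(m+2)}+\sum_{t\neq s}\sum_h\gamma_{t,s,h}\,\alpha'_{s,h}\,\omega_t,$$
where $\omega_t\colon u_{t,m}\to v$ and $\alpha'_{s,h}\colon v\to j_{s,h}$.
The quiver $Q'$ is simple, and the cycles appearing in $W'_\lambda$ are chordless and form a linked set.
\end{prop}

\begin{proof}
After rescaling the arrows $\delta_{s,h}$, the potential $W_\lambda$ becomes $\sum_s(\lambda_sS_s+\sum_h\delta_{s,h}\alpha_{s,h}\beta_s)$.
Apply Lemma~\ref{lem:mutation} at $u_{s,0}$, with the single QP $(B_s,\lambda_sS_s)$ and with $\varepsilon$ the first arrow of the arm.
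This stretches $(B_s,\lambda_sS_s)$ and shortens the arm by one. The arrows $\varepsilon^*$ and $[\varepsilon\delta_{s,h}]$ take over the roles of $\beta_s$ and $\delta_{s,h}$, so the lemma applies again at the next vertex of the arm.

When all arms are used up, the quiver is $Q^\sharp$. It consists of the $B_s^{+(m+1)}$, with distinguished vertices $u_{s,m}$, each attached to $v$ by arrows $\beta_s$ and $\delta_{s,h}$. The potential is
$$W_\lambda^\sharp=\sum_s\Big(\lambda_sS_s^{+(m+1)}+\sum_h\delta_{s,h}\alpha_{s,h}\beta_s\Big).$$
Rescaling the $\delta_{s,h}$ once more and using Lemma~\ref{lem:scalars}, we see that its Jacobian algebra is independent of $\lambda$.
Applying Lemma~\ref{lem:mutation} at $v$, with all $r+1$ subquivers and no $\varepsilon$, gives the description of $(Q',W'_\lambda)$.

The arrows $\gamma_{t,s,h}$ are the only ones which join two different copies away from $v$. They join distinct pairs of vertices, so $Q'$ is simple.
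Each $B_s^{+(m+2)}$ is a full subquiver of $Q'$. By Lemma~\ref{lem:stretch}, the cycles of $S_s^{+(m+2)}$ are therefore chordless in $Q'$, and they are linked.
The other cycles of $W'_\lambda$ have length $3$, and in a simple quiver every 3-cycle is chordless.

By \ref{ass:chordless}, the arrow $\omega_t$ lies in a cycle of $S_t^{+(m+2)}$. So every cycle $\gamma_{t,s,h}\alpha'_{s,h}\omega_t$ shares an arrow with a cycle of the $t$-th copy.
For at least one $h$, it also shares the arrow $\alpha'_{s,h}$ with a cycle of the $s$-th copy.
Hence the whole set is linked.
\end{proof}

\subsection{Coefficients of chordless cycles}\label{subsec:chordless}
It is a familiar fact that a right equivalence changes the coefficient of a chordless cycle only through a rescaling of the arrows (compare \cite{GLS16}). We need a version for isomorphisms of Jacobian algebras, which need not come from right equivalences.

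\begin{prop}\label{prop:chordless}
Let $R$ be a simple quiver, and let $U,U'$ be potentials on $R$ with finite dimensional Jacobian algebras. Let $\mathcal X$ be a linked set of chordless cycles which appear in both $U$ and $U'$.
Suppose that there is an isomorphism $\psi\colon\Pj(R,U)\to\Pj(R,U')$ fixing all the $e_x$.
Then there are nonzero scalars $\kappa$ and $\theta_\xi$, for $\xi\in R_1$, such that
$$\theta(c)\,a_U(c)=\kappa\,a_{U'}(c)\qquad\text{for all }c\in\mathcal X,$$
where $\theta(c)$ is the product of the $\theta_\xi$ over the arrows of $c$.
\end{prop}

\begin{proof}
Choosing a preimage of each $\psi(\xi)$, we lift $\psi$ to a continuous endomorphism $\Psi$ of $\widehat{kR}$ which fixes the vertices and satisfies $\Psi(I(U))\subseteq I(U')$.
Both ideals lie in $\m^2$ and there are no multiple arrows, so $\Psi(\xi)\equiv\theta_\xi\xi$ modulo $\m^2$, with $\theta_\xi\neq0$.

Fix an arrow $\xi$ and a chordless cycle $c=\xi p$. For $f\in\widehat{kR}$, write $\langle p,f\rangle$ for the coefficient of $p$ in $f$.
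Let $q$ be a subpath of $p$ of positive length. Any arrow between the endpoints of $q$ belongs to $c$, which has two consequences:
\begin{enumerate}[label=(\alph*)]
\item if $q$ is parallel to an arrow, then $q$ is that arrow;
\item if an arrow $\eta$ goes from the end of $q$ to the start of $q$, then $\eta=\xi$ and $q=p$.
\end{enumerate}

If $p$ occurs in $\Psi(p')$ for a path $p'$, then $p$ is a product of subpaths parallel to the arrows of $p'$. By (a), this forces $p'=p$. Hence
$$\langle p,\Psi(f)\rangle=\theta(p)\langle p,f\rangle\qquad\text{for all }f.$$
By (b), the path $p$ can occur in $p_1(\partial_\eta U')p_2$, for paths $p_1$ and $p_2$, only if $\eta=\xi$ and both $p_1$ and $p_2$ are trivial.
Moreover $\langle p,\partial_\xi U'\rangle=a_{U'}(c)$, since $\xi$ occurs once in $c$.
So for every $f\in I(U')$ there is a scalar $\sigma$, depending only on $f$ and $\xi$, such that $\langle p,f\rangle=\sigma a_{U'}(c)$ for all chordless cycles $c=\xi p$.

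Taking $f=\Psi(\partial_\xi U)$ gives $\theta(p)a_U(c)=\sigma a_{U'}(c)$.
Thus the nonzero scalar $\theta(c)a_U(c)/a_{U'}(c)=\theta_\xi\sigma$ is the same for all $c\in\mathcal X$ containing $\xi$.
Since $\mathcal X$ is linked, it is the same for all $c\in\mathcal X$.
\end{proof}

\begin{cor}\label{cor:invariant}
If there is an isomorphism $\Pj(Q',W'_\lambda)\to\Pj(Q',W'_{\lambda'})$ fixing all the $e_x$, then $\lambda_s^\chi=(\lambda'_s)^\chi$ for every $s$.
\end{cor}

\begin{proof}
The two algebras are finite dimensional, by Lemma~\ref{lem:finite} and Theorem~\ref{thm:known}(2).
By Proposition~\ref{prop:mutated}, we can apply Proposition~\ref{prop:chordless} to the set of all cycles of $W'_\lambda$.
For each cycle $c$ of $S_s^{+(m+2)}$ we get $\theta(c)\lambda_s=\kappa\lambda'_s$.
Raise this equation to the power $n(c)$ and multiply over all such $c$. The $\theta_\xi$ cancel because $\sum_cn(c)[c]=0$, and we are left with $\lambda_s^\chi=\kappa^\chi(\lambda_s')^\chi$.
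The case $s=0$ shows that $\kappa^\chi=1$.
\end{proof}

\subsection{Inequivalence of the categories}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) follows from Lemmas~\ref{lem:scalars} and \ref{lem:finite}, and (2) is Lemma~\ref{lem:few}. The first half of (3) is contained in Proposition~\ref{prop:mutated}.

For the second half, write $\Lambda'_\lambda=\Pj(Q',W'_\lambda)$ and fix $\lambda$.
In a finite dimensional algebra, complete sets of primitive orthogonal idempotents are conjugate. So if $\Lambda'_\lambda\cong\Lambda'_{\lambda'}$, we can choose an isomorphism which permutes the $e_x$.
If two values $\lambda'$ and $\lambda''$ lead to the same permutation, there is an isomorphism $\Lambda'_{\lambda'}\to\Lambda'_{\lambda''}$ fixing all the $e_x$.
Since $\chi\neq0$, Corollary~\ref{cor:invariant} shows that each permutation accounts for at most $|\chi|^r$ values of $\lambda'$. This proves (3).

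Let $\mathcal E$ be the set of isomorphism classes of endomorphism algebras of rigid objects of $\Cl(Q,W_\lambda)$. It is countable by Theorem~\ref{thm:known}(3).
By Theorem~\ref{thm:known}(1) and (2), the category $\Cl(Q,W_{\lambda'})$ contains a rigid object with endomorphism algebra $\Lambda'_{\lambda'}$.
If this category is triangle equivalent to $\Cl(Q,W_\lambda)$, then the class of $\Lambda'_{\lambda'}$ belongs to $\mathcal E$.
By (3), this happens for only countably many $\lambda'$.
\end{proof}

Although this is a counting argument, it produces explicit inequivalent pairs.

\begin{cor}\label{cor:explicit}
Let $k=\C$ and let $(B,S)$ be the block of \S\ref{subsec:block}. If all coordinates of $\lambda$ are algebraic and some coordinate of $\lambda'$ is transcendental, then $\Cl(Q,W_\lambda)$ and $\Cl(Q,W_{\lambda'})$ are not triangle equivalent.
\end{cor}

\begin{proof}
Let $\sigma$ be an automorphism of $\C$ fixing $\overline{\Q}$. Since $S$ has integer coefficients, extension of scalars along $\sigma$ turns $\Cl(Q,W_{\lambda'})$ into $\Cl(Q,W_{\sigma(\lambda')})$ and $\Cl(Q,W_\lambda)$ into itself.
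So if the two categories were equivalent, $\Cl(Q,W_\lambda)$ would be equivalent to every $\Cl(Q,W_{\sigma(\lambda')})$.
The orbit of $\lambda'$ is uncountable, which contradicts Theorem~\ref{thm:main}(4).
\end{proof}

\begin{rmk}\label{rmk:birs}
Let $T$ be a cluster tilting object with $\on{End}(T)\cong\Pj(Q,W)$. In \cite[\S5]{BIRS11}, the endomorphism algebra of a mutation of $T$ is compared with the Jacobian algebra of the mutated QP.
Theorem~\ref{thm:main}(3) shows that a result of this kind needs some hypothesis beyond the existence of the isomorphism. Indeed, we can take the canonical $T$ in $\Cl(Q^\sharp,W^\sharp_\lambda)$ and present its endomorphism algebra by $W^\sharp_{\lambda'}$.
The result is sometimes quoted without such a hypothesis, for instance in \cite[\S4.2]{HI11}. There it is applied only to the canonical object with its own potential, a case which is covered by \cite{KY11}.
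\end{rmk}

\section{Truncations of Ginzburg dg algebras}\label{sec:trunc}
We now show where the information missing from the Jacobian algebra is stored.
For a Ginzburg dg algebra $\Gamma$, let $\tau_{\geq-1}\Gamma$ be the quotient dg algebra
$$\Gamma^{-1}/d\Gamma^{-2}\longrightarrow\Gamma^0.$$
Its cohomology consists of $H^{-1}\Gamma$ and the Jacobian algebra $H^0\Gamma$.
In this section $\Gamma=\Gamma(R,U)$ and $\Gamma'=\Gamma(R',U')$, where both Jacobian algebras are finite dimensional and neither quiver has an isolated vertex. Loops and 2-cycles are allowed.

\begin{thm}\label{thm:truncation}
Let $f\colon\tau_{\geq-1}\Gamma\to\tau_{\geq-1}\Gamma'$ be a continuous quasi-isomorphism of dg algebras which sends vertex idempotents to vertex idempotents. Then $f$ lifts to an isomorphism $F\colon\Gamma\to\Gamma'$. In particular $\Cl(R,U)$ and $\Cl(R',U')$ are triangle equivalent.
\end{thm}

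\begin{proof}
Put $F=f$ in degree $0$, and let $F(\bar\xi)$ be a preimage of $f(\bar\xi)$ between the appropriate vertices.
Then $F(dt_x)$ maps to zero in $\tau_{\geq-1}\Gamma'$, so we can choose $F(t_x)$ with $dF(t_x)=F(dt_x)$.
This defines a continuous morphism of dg algebras, which is bijective on $H^0$ and on $H^{-1}$.

It is enough to show that the linear part of $F$, which is the induced map between the spaces spanned by the generators, is bijective.
Note that $d$ increases the length of paths by at least one, because the potentials have only cycles of length at least $3$. In particular, boundaries have no linear part.

\textbf{Degree $0$.} The vertices and arrows of $R$ give bases of $H^0\Gamma/\on{rad}$ and $\on{rad}/\on{rad}^2$. So the linear part is bijective in degree $0$, and $F\colon\Gamma^0\to\Gamma'^0$ is an isomorphism sending $I(U)$ onto $I(U')$.
Also, $R$ and $R'$ have the same number of vertices and the same number of arrows. Hence in degrees $-1$ and $-2$ we only need to prove that the linear part is surjective.

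\textbf{Degree $-1$.} Let $\bar\xi'$ be a generator of $\Gamma'$ of degree $-1$. Since $d\bar\xi'\in I(U')$, there is $y\in\Gamma^{-1}$ with $d\bar\xi'=dF(y)$.
Since $F$ is surjective on $H^{-1}$, the cycle $\bar\xi'-F(y)$ is the sum of a boundary and an element of the image of $F$.
So $\bar\xi'$ is in the image of the linear part. It follows that $F\colon\Gamma^{-1}\to\Gamma'^{-1}$ is bijective.

\textbf{Degree $-2$.} For a vertex $x$ of $R'$, write $dt'_x=F(z)$ with $z\in\Gamma^{-1}$.
Then $z$ is a cycle. Since $F$ is injective on $H^{-1}$, we have $z=dy$ for some $y$, and so $t'_x-F(y)$ is a cycle of degree $-2$.
Such a cycle has no linear part. Indeed, if its linear part is $\sum_pc_pt'_p$, then the component of length $2$ of its differential is $\sum_pc_p\,dt'_p$. The elements $dt'_p$ are linearly independent, because no vertex is isolated, so all the $c_p$ vanish.
Hence $t'_x$ is in the image of the linear part.
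\end{proof}

\begin{cor}\label{cor:vanishing}
If $H^{-1}\Gamma=0=H^{-1}\Gamma'$ and $\Pj(R,U)\cong\Pj(R',U')$, then $\Gamma\cong\Gamma'$.
\end{cor}

\begin{proof}
Choose an isomorphism of Jacobian algebras preserving the set of vertex idempotents, and lift it to $f\colon\Gamma^0\to\Gamma'^0$.
By assumption, the differentials identify $\Gamma^{-1}/d\Gamma^{-2}$ with $I(U)$ and $\Gamma'^{-1}/d\Gamma'^{-2}$ with $I(U')$.
So $f$ extends to a quasi-isomorphism of the truncations.
\end{proof}

\begin{rmk}
If the Jacobian algebra is self-injective, the canonical object satisfies $T\cong T[2]$ (see \cite[\S4.2]{HI11}), and so $H^{-1}\Gamma\cong\on{Hom}(T,T[-1])=0$.
In this case Corollary~\ref{cor:vanishing} is not new: it is a consequence of \cite{JM22}, as in \cite{JKM24}. For contraction algebras, we understand that a shorter proof has also been given by Karmazyn, Lepri and Wemyss.
Theorem~\ref{thm:main} shows that the assumption on $H^{-1}$ cannot be removed.
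\end{rmk}

\section{Examples}\label{sec:ex}

\begin{ex}[One parameter]\label{ex:small}
Take the block of \S\ref{subsec:block}, with $r=1$ and $m=0$. Write $u_s=u_{s,0}$ and $\lambda=\lambda_1$. Then $Q$ has $21$ vertices and $44$ arrows, and $Q'$ is reached by the three mutations at $u_0$, $u_1$ and $v$.
Near $v$, the quiver $Q'$ looks as follows, where $h=1,2$:
$$
\begin{tikzcd}[column sep=large]
i_0\arrow[r] & u_0\arrow[dr,"\omega_0"'] & & j_{1,h}\arrow[ll,"\gamma_{0,1,h}"']\\
& & v\arrow[ur,"\alpha'_{1,h}"']\arrow[dr,"\alpha'_{0,h}"] & \\
i_1\arrow[r] & u_1\arrow[ur,"\omega_1"] & & j_{0,h}.\arrow[ll,"\gamma_{1,0,h}"]
\end{tikzcd}
$$
The arrow $\gamma_{0,1,h}$ appears in only one cycle of $W'_\lambda$, but it takes part in the two relations
$$\lambda\,\partial_{\alpha'_{1,h}}S_1^{+2}+\omega_0\gamma_{0,1,h}=0,\qquad
\partial_{\omega_0}S_0^{+2}+\sum_h\gamma_{0,1,h}\alpha'_{1,h}=0.$$
If we rescale it to remove $\lambda$ from the first one, then $\lambda$ reappears in the second.
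By Corollary~\ref{cor:invariant}, no isomorphism fixing the vertices can change $\lambda^3$.
Over $\C$, the QPs $(Q,W_1)$ and $(Q,W_\pi)$ have the same Jacobian ideal, while their cluster categories are not triangle equivalent by Corollary~\ref{cor:explicit}.
\end{ex}

\begin{ex}[The parameter in the Ginzburg dg algebra]
Up to right equivalence, $W_\lambda^\sharp=\sum_s\lambda_sU_s$, where $U_s$ is independent of $\lambda$ and is supported on a subquiver $Q^\sharp_s$. These subquivers meet only in $v$.
In $\Gamma(Q^\sharp,W^\sharp_\lambda)$, put $\hat\xi=\lambda_s^{-1}\bar\xi$ for every arrow $\xi$ of $Q^\sharp_s$, and $\hat t_x=\lambda_s^{-1}t_x$ for every vertex $x\neq v$ of $Q^\sharp_s$.
In terms of these generators, $\lambda$ disappears from all differentials except one:
$$dt_v=\sum_{s=0}^r\lambda_s\,e_v\sum_{\xi\in(Q_s^\sharp)_1}(\xi\hat\xi-\hat\xi\xi)\,e_v.$$
Each of the $r+1$ summands is a cycle of degree $-1$, and $\lambda$ selects which combination of them becomes a boundary. This leaves $H^0$ unchanged but is recorded by $\tau_{\geq-1}\Gamma$, in accordance with Theorem~\ref{thm:truncation}.
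\end{ex}

\begin{ex}[Homogeneous potentials]
Let $B$ be a 3-cycle, and let $S$ be that cycle. Then \ref{ass:simple}--\ref{ass:chordless} hold but \ref{ass:chi} fails, and all the $W_\lambda$ are right equivalent by rescaling arrows.
The same happens whenever \ref{ass:chi} fails. In that case $[c]\mapsto1$ extends to a linear form on $\Q^{B_1}$, so $S$ is homogeneous of nonzero degree for some grading of the arrows by integers. Since $k$ is algebraically closed, every nonzero multiple of $S$ is then obtained from $S$ by rescaling arrows, and the arrows $\delta_{s,h}$ absorb the remaining scalars.
\end{ex}

\end{document}
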